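\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\I}{{\rm i}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\LR}{{\cal L}}
\newcommand{\CR}{{\cal C}}
\newcommand{\RR}{{\cal R}}
\newcommand{\GR}{{\cal G}}
\newcommand{\NR}{{\cal N}}
\newcommand{\MR}{{\cal M}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Dt}{\Delta}
\newcommand{\sg}{\sigma}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newcommand{\pf}[1]{\medskip\noindent{\em #1:}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Tilings of Polygons with arbitrary Cuts: an explicit Kernel and the Number of Integrations it requires}
\author{Claude}
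\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle
\tableofcontents

\begin{abstract}
Adler, Johansson and van Moerbeke wrote the kernel for random lozenge tilings of a hexagon with cuts along two opposite sides as an $(r+3)$-fold integral, under restrictions on the cuts. We remove all the restrictions and obtain, for every skew shape, an integral with a fully factorized integrand. For their two-cut model we also find a dual formula with $\rho+4$ integrations, whatever the value of $r$, where $\rho$ is the width of the strip between the cuts. Altogether $\kappa+4$ integrations suffice, with $\kappa$ the smallest of five geometric parameters. Finally, a lower bound on the degree of a one-point function shows that $\kappa$ is the right quantity: along a linear family of such polygons in which $\kappa$ is unbounded, the kernel is not a quotient of hypergeometric sums with a fixed number of summations.
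\end{abstract}

\section{Introduction and main results}

This paper has two aims: to compute the correlation kernel for lozenge tilings of a hexagon with arbitrary cuts along two opposite sides, and to find out how many integrations such a formula needs. The second question matters for asymptotics, since steepest descent applies directly only when that number stays bounded.

For the plain hexagon, Johansson \cite{Jo} expressed the kernel in Hahn polynomials. When the cuts lie along one side, the kernel is a double integral of a product of linear factors; this is due to Petrov \cite{Pe}, see also Duse and Metcalfe \cite{DM}. Cuts along two opposite sides were treated by Adler, Johansson and van Moerbeke \cite[Theorem 1.1]{AJvM}. Their formula has $r+3$ integrations, where $r$ counts the paths crossing a certain oblique line, and it led to the discrete tacnode kernel \cite{AJvM2,AvM,AvM2}. It assumes, among other things, that all the lower cuts together fit in a window no longer than the height of the polygon. When there are several lower cuts, its integrand contains a symmetric function defined through a determinant as large as the cuts.

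In another direction, Duits and Kuijlaars \cite{DK} and Claeys and Gideonse \cite{CG} obtained double integrals whose integrands are characterized by Riemann--Hilbert problems, the latter for hexagons with holes; see also Charlier and Claeys \cite{CC}. Berggren, Borodin and George \cite{BBG} found explicit double integrals for a different family of graphs. For general polygons, Okounkov \cite{Ok} showed that the inverse Kasteleyn matrix satisfies difference equations of bounded order, while the bulk statistics \cite{Ag} and the height fluctuations \cite{Hu} have been obtained without an exact kernel.

\medbreak
\noindent{\bf The multi-cut model.} Intervals $[a,b]$ are sets of integers, $(a)_k=a(a+1)\cdots(a+k-1)$, and $Q_E(z)=\prod_{t\in E}(z-t)$ for a finite set $E$. We put
$$H_k(y)=\frac{(y+1)_{k-1}}{(k-1)!}\,1_{y\geq0}\quad(k\geq1),\qquad H_k=0\quad(k\leq 0).$$
Fix $N\geq2$ and sets $Y,X\subset\BZ$ with $|Y|=d$ and $|X|=d+N$. Consider the arrays
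\begin{equation}\label{array}
Y=x^{(0)}\prec x^{(1)}\prec\dots\prec x^{(N)}=X,\qquad x^{(n)}_{i+1}<x^{(n-1)}_i\leq x^{(n)}_i,
\end{equation}
where $x^{(n)}$ has $d+n$ integer entries. As explained in \cite[Section 2]{AJvM}, the {\bf red dots} $(n,x_i^{(n)})$ mark the lozenges of one type in a tiling of a polygon of height $N$. The set $Y$ describes the lower cuts, and $X$ the upper cuts and the two upper corners. Our only assumption is that the number $\NR$ of arrays is not zero. All arrays are equally likely.

Split $Y$ into intervals $Y_k=[\alpha_k,\beta_k]$, $1\leq k\leq\ell$, numbered from left to right, each with at most $N$ points. Normally these are the lower cuts, but adjacent intervals are allowed, so such a splitting always exists. With $\beta_0=-\infty$, $\beta_{\ell+1}=+\infty$ and $W_0=W_{\ell+1}=\emptyset$, define
\begin{equation}\label{data}
\begin{gathered}
W_k=[\beta_k-N+1,\alpha_k-1],\qquad I_k=[\beta_k-N+1,\beta_{k+1}-N],\qquad X_k=X\cap I_k,\\
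Z_k=X_k\cup W_{k+1},\qquad P_k=Q_{Z_k},\qquad h_k=P_k/P_{k-1}.
\end{gathered}
\end{equation}
The intervals $I_0,\dots,I_\ell$ partition $\BZ$, and $X_k$ is disjoint from $W_{k+1}$. The {\bf crossing numbers} are
\begin{equation}\label{rk}
r_k=|X_0|+\dots+|X_{k-1}|-|Y_1|-\dots-|Y_k|\quad(1\leq k\leq\ell),\qquad r_0=r_{\ell+1}=0.
\end{equation}
We shall see that $r_k$ is the number of paths crossing the line that prolongs the oblique side of the $k$th cut. In particular $r_k\geq0$.

\medbreak
\noindent{\bf The chain integrals.} For lists $u,u'$, let $\Dt(u)=\prod_{a<b}(u_a-u_b)$ and $\Pi(u,u')=\prod_{a,b}(u_a-u'_b)$. Given $\nu\in\BZ^\ell$, attach to the $i$th cut a list $u^i$ of $\nu_i$ variables, let $u^0$ and $u^{\ell+1}$ be empty, and set
\begin{equation}\label{chain}
\langle F\rangle_\nu=\Bigl(\prod_{i=1}^\ell\frac1{\nu_i!}\prod_{a=1}^{\nu_i}\oint_{\Ga(W_i)}\frac{h_i(u^i_a)\,du^i_a}{2\pi\I}\Bigr)\,F\,\prod_{i=1}^\ell\frac{\Dt(u^i)^2}{\Pi(u^i,u^{i+1})}.
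\end{equation}
This is declared to be $0$ if some $\nu_i<0$. Throughout, $\Ga(E)$ is a union of small positively oriented circles centred at the points of $E$. The radii are less than $1/2$ and decrease strictly along the sequence of variables $z,v,u^1,\dots,u^\ell$. When $E$ is infinite, only finitely many circles will contribute. With $A_k(z)=\Pi(z,u^k)/\Pi(z,u^{k+1})$, define for $0\leq k,j\leq\ell$
\begin{equation}\label{Om}
\Om=\langle1\rangle_{(r_1,\dots,r_\ell)},\qquad
\Om_{kj}(z,v)=\frac{\epsilon_{kj}}{(z-v)^{\delta_{kj}}}\Bigl\langle\frac{A_k(z)}{A_j(v)}\Bigr\rangle_\nu,\qquad \nu_i=r_i+1_{i>k}-1_{i>j},
\end{equation}
where $\epsilon_{kj}=\prod_{i=j}^{k-1}(-1)^{r_i+1}$ for $k\geq j$, and $\epsilon_{kj}=-\prod_{i=k}^{j-1}(-1)^{r_i}$ for $k<j$.

\begin{theorem}\label{T1}
For every multi-cut polygon, the number of tilings is
\begin{equation}\label{count}
\NR=|\Om|\,\prod_{k=0}^\ell\frac{|\Dt(Z_k)|}{0!\,1!\cdots(N-1)!}.
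\end{equation}
The red dots on the levels $1,\dots,N-1$ form a determinantal process with kernel
\begin{equation}\label{K}
\begin{aligned}
\BK(m,x;n,y)={}&-H_{n-m}(y-x)\\
&+\frac{(N-n)!}{(N-m-1)!}\sum_{k=0}^\ell\oint_{\Ga(I_k)}\frac{dz}{2\pi\I}\oint_{\Ga([x,\infty))}\frac{dv}{2\pi\I}\,\frac{(v-x+1)_{N-m-1}}{(z-y)_{N-n+1}}\,\Psi_k(z,v),
\end{aligned}
\end{equation}
where
\begin{equation}\label{Psi1}
\Psi_k(z,v)=\sum_{j=0}^\ell\frac{P_k(z)}{P_j(v)}\,\frac{\Om_{kj}(z,v)}{\Om}.
\end{equation}
No term has more than $r_1+\dots+r_\ell+\ell+2$ integrations.
\end{theorem}

Every integrand here is a quotient of products of linear factors. For $\ell=0$ one recovers Weyl's dimension formula and Petrov's kernel. The number $r$ of \cite{AJvM} is $r_\ell$. Carrying out the integrations over $u^1,\dots,u^{\ell-1}$ leaves at most $r+3$ integrations, with a symmetric function of $u^\ell$ in the integrand. So the count of \cite{AJvM} holds without any hypothesis, and the symmetric function is now an explicit integral.

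\medbreak
\noindent{\bf The two-cut model.} Take one lower cut of size $d\geq1$ and one upper cut of size $d'$. Turning the polygon upside down if necessary, we assume $d\leq d'$. The other parameters are integers $r,s,\rho,\sg\geq0$ and $m_1,m_2$ with
$$r+s=\rho+\sg,\qquad m_1>\max(r,\sg),\qquad m_2>\max(s,\rho).$$
Put $M=d+r+s$, $N=M+d'$ and $Y=[-d,-1]$. Divide $W_1=[-N,-d-1]$, from left to right, into intervals $\GR_\rho,\CR,\GR_\sg$ with $\rho,d',\sg$ points, and let $\GR=\GR_\rho\cup\GR_\sg$. The top row is $X=\LR\cup\CR\cup\RR$, where
$$\LR=[-m_1-N-d,\,-m_1-N+r-1],\qquad\RR=[m_2-d-s,\,m_2-1].$$
For $d'=d$ this is the two-cut model of \cite{AJvM}, translated by $-m_1$, with $b=d+r$ and $c=d+s$. The two bottom sides have lengths $m_1,m_2$. The oblique and the vertical strips between the cuts have widths $\rho$ and $\sg$, and $r_1=r$.

Introduce the intervals
\begin{equation}\label{J}
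J_0=[\rho-N,-d'],\quad J_1=[r-m_1-N,\,r+s-m_1-N],\quad J_2=[-d,\rho],\quad J_3=[m_2,m_2+r],
\end{equation}
the polynomial $\Lambda=Q_{J_1}Q_{J_2}Q_{J_3}$, the contours $\gamma_0=\Ga(J_1)$ and $\gamma_1=\Ga(J_1\cup J_2)$, and the integrals
\begin{equation}\label{Xi}
\begin{aligned}
B(w,w')&=(w-w')\Bigl(\prod_{a=1}^\rho\oint_{\Ga(J_2)}\frac{du_a}{2\pi\I}\,\frac{Q_{J_0}(u_a)}{\Lambda(u_a)}(w-u_a)(w'-u_a)\Bigr)\Dt(u)^2,\\
\Xi_k[F]&=\oint_{\gamma_k}\frac{dw}{2\pi\I}\oint_{\Ga(J_2)}\frac{dw'}{2\pi\I}\,\frac{B(w,w')}{\Lambda(w)\Lambda(w')}\,F(w,w').
\end{aligned}
\end{equation}

\begin{theorem}\label{T2}
In the two-cut model $\Xi_0[1]\neq0$, and the kernel is given by (\ref{K}) with $\ell=1$ and
\begin{equation}\label{Psi2}
\Psi_k(z,v)=\frac{Q_\CR(z)}{(z-v)\,Q_X(v)\,Q_\GR(v)}\;\frac{\Xi_k\bigl[(z-w+1)_M\,(v-w'+1)_M\bigr]}{\Xi_0[1]}.
\end{equation}
This formula has $\rho+4$ integrations, however large $r$ is. There are also formulas with factorized integrands and with $\sg+4$, $s+3$ or $d+3$ integrations. Hence $\kappa+4$ integrations always suffice, where
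$$\kappa=\min(d,r,s,\rho,\sg).$$
\end{theorem}

So a narrow strip is as tractable as a strip crossed by few paths. The next result shows that there is no sixth parameter of this kind. Let
$$\pp=\BK(N-d-s,m_2-1;N-d-s,m_2-1)$$
be the probability of a red dot in the corner where the right vertical side meets the upper oblique side.

\begin{theorem}\label{T3}
Fix $d,d',r,s,\rho,\sg$ and let $m_1$ be large enough. Then $\pp$ agrees, for all large $m_2$, with a rational function of $m_2$ having at least
$$\delta:=d\cdot\min(r,s,\rho,\sg)-d'$$
poles, counted with multiplicity.
\end{theorem}

Call a sequence of functions $F_L(m_1,m_2)$ {\bf P-recursive} if there are polynomials $c_j$, not all zero, such that $\sum_{j=0}^Jc_j(L,m_1,m_2)F_{L+j}(m_1,m_2)=0$ for each large $L$ and all integers $m_1,m_2$ that are large enough in terms of $L$.

\begin{corollary}\label{C4}
{\bf (i)} Let $d,d',r,s,\rho,\sg$ be affine functions of an integer $L\to\infty$. Either $\kappa$ is bounded, and then so is the number of integrations in Theorem \ref{T2}, or $\pp$ is not a quotient of two P-recursive sequences.

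{\bf (ii)} In the setting of Theorem \ref{T3}, suppose that $\pp$ is a quotient of two finite sums of terms ${\rm const}\cdot\prod_{j=1}^k\bigl((m_2+a_j)_{b_j}\bigr)^{\pm1}$, and that the zeros of all these Pochhammer symbols lie in a set of at most $CN$ points. Then $k\geq\delta/(2CN)$. In particular $k\geq(\varepsilon\kappa-1)/(2C)$ when $d\geq\varepsilon N$.
\end{corollary}

The sum of a proper hypergeometric term over a fixed number of indices, with natural boundaries, is P-recursive \cite{WZ}. So when $\kappa$ grows, (i) excludes every quotient of such sums. Part (ii) is modelled on the residue expansion of the integrals above, in which each integration contributes a bounded number of symbols. In that sense, for cuts of macroscopic size as in \cite{AJvM,AJvM2}, the number $\kappa+4$ is optimal up to a constant factor. These lower bounds concern formulas valid for all large $m_1,m_2$. For $\ell\geq2$ we do not determine the least possible number of integrations.

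Several ideas below come from elsewhere. The link between Gelfand--Tsetlin patterns and splines appears in Olshanski \cite{Ol}. The matrix $\Phi$ of Section 3 solves a discrete Riemann--Hilbert problem in the spirit of Borodin \cite{Bo}. The interaction in (\ref{chain}) is that of the conformal matrix models \cite{KMMMP} and of the $A_\ell$ Selberg integrals \cite{Wa}. The transform in Section 5 is a discrete Euler transform, analogous to Katz's middle convolution \cite{Ka}. Measuring complexity by the growth of degrees is standard for discrete integrable systems \cite{BV}.

\medbreak
\noindent{\bf Outline.}
\newline Section 2 reduces the kernel to an interpolation problem for $\ell+1$ polynomials. No $q$-deformation is needed.
\newline Section 3 solves that problem in terms of a polynomial matrix $\Phi$.
\newline Section 4 evaluates $\Phi(z)\Phi(v)^{-1}$ by chain integrals, which proves Theorem \ref{T1}.
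\newline Section 5 evaluates it in a second way for the two-cut model, which proves Theorem \ref{T2}.
\newline Section 6 studies the zeros of a Hankel determinant and proves Theorem \ref{T3} and Corollary \ref{C4}.

\section{Interlacing, skew-Young tableaux and an interpolation problem}

For a column vector ${\bf p}=(p_0,\dots,p_\ell)^\top$ of polynomials, consider the numbers
\begin{equation}\label{E}
p_k(t)\quad(t\in X_k,\ 0\leq k\leq\ell),\qquad p_k(t)-p_{k-1}(t)\quad(t\in W_k,\ 1\leq k\leq\ell).
\end{equation}
By (\ref{data}) and (\ref{rk}),
\begin{equation}\label{sizeZ}
|Z_k|=N+r_{k+1}-r_k,
\end{equation}
so there are $(\ell+1)N$ such numbers. Let $D$ be the determinant of the linear map (\ref{E}) on vectors of degree $<N$, in the monomial basis. Write $\nabla f(y)=f(y)-f(y-1)$.

\begin{proposition}\label{P2}
We have $|D|=\bigl(0!\,1!\cdots(N-1)!\bigr)^{\ell+1}\NR\neq0$. Given $(m,x)$, let ${\bf p}$ be the unique vector of degree $<N$ with
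\begin{equation}\label{interp}
p_k(t)=H_{N-m}(t-x)\ \mbox{ for }t\in X_k,\qquad p_k=p_{k-1}\ \mbox{ on }W_k,
\end{equation}
and let $S$ be the function on $\BZ$ equal to $p_k$ on $I_k$. Then the red dots are determinantal with kernel
\begin{equation}\label{KS}
\BK(m,x;n,y)=\nabla^{N-n}S(y)-H_{n-m}(y-x).
\end{equation}
\end{proposition}

The proof uses a lemma which will serve again in Section 5.

\begin{lemma}\label{L2}
Let $M\geq0$, let $E=[a,b]$ have between $0$ and $M+1$ points (with $b=a-1$ if it is empty), and put $E^*=[b+1,a+M]$. Among polynomials of degree $\leq M$:

{\bf (i)} the $(z-w+1)_M$, $w\in E^*$, form a basis of the polynomials in $z$ vanishing on $E$;

{\bf (ii)} the $(z-w+1)_M$, $z\in E$, form a basis of the polynomials in $w$ vanishing on $E^*$.
\end{lemma}

\pf{Proof} For integers $z,w$, the symbol vanishes exactly when $1\leq w-z\leq M$. This holds for $z\in E$, $w\in E^*$. When $z$ and $w$ run over one and the same interval of at most $M+1$ points, the matrix of symbols is triangular with diagonal entries $M!$. This gives linear independence, and $|E|+|E^*|=M+1$ gives the dimensions.\qed

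\pf{Proof of Proposition \ref{P2}} Choose integers $a<b$ with $Y\subset[a,b]$ and $X\subset[a-N,b]$. They may be taken as far apart as we please.

{\bf The determinant.} Put $Y_0=[a-N,a-1]$. The arrays (\ref{array}) are the semistandard tableaux with entries $\leq N$ of the skew shape $\lambda/\mu$ for which $\{\lambda_i-i\}$ and $\{\mu_i-i\}$ are $X$ and $Y\cup Y_0$, up to a common shift. The Jacobi--Trudi identity \cite[I.5]{Ma} reads
\begin{equation}\label{JT}
\NR=\bigl|\det\bigl(H_N(t-y)\bigr)_{t\in X,\ y\in Y\cup Y_0}\bigr|.
\end{equation}
Let $b_y(z)=(z-y+1)_{N-1}/(N-1)!$, so that $b_y(t)=H_N(t-y)$ for integers $t>y-N$. Then
\begin{equation}\label{trunc}
\begin{aligned}
H_N(t-y)&=b_y(t)&&(y\in Y_0,\ t\in X),\\
H_N(t-y)&=b_y(t)\,1_{t>\beta_k-N}&&(y\in Y_k,\ k\geq1,\ t\in\BZ).
\end{aligned}
\end{equation}
Pass to the unknowns $q_0=p_0$ and $q_k=p_k-p_{k-1}$, a change of determinant $1$. The function equal to $p_k$ on $I_k$ is then
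\begin{equation}\label{S}
S(t)=q_0(t)+\sum_{k=1}^\ell q_k(t)\,1_{t>\beta_k-N}.
\end{equation}
Expand $q_k$ in the basis $b_y$, $y\in W_k\cup Y_k$. On these $N$ consecutive integers the values of this basis form a unitriangular matrix. So its determinant with respect to the monomials is $\pm1/(0!\cdots(N-1)!)$.

In the new coordinates, the values of $q_k$ on $W_k$ involve only the coefficients with $y\in W_k$, in a unitriangular way. The complementary block of (\ref{E}) is the matrix in (\ref{JT}), by (\ref{trunc}) and (\ref{S}). This proves the formula for $|D|$. We also see that if each $q_k$ vanishes on $W_k$, then $S$ is a polynomial of degree $<N$ plus a combination of the $H_N(\cdot-y)$, $y\in Y$. Since $\nabla H_k=H_{k-1}$ for $k\geq2$ and $\nabla H_1(y)=\delta_{y0}$, it follows that
\begin{equation}\label{spline}
\nabla^NS(y)=0\qquad\mbox{for }y\notin Y.
\end{equation}

{\bf The kernel.} Consider the sites $(n,y)$ with $0\leq n\leq N$ and $a-n\leq y\leq b$. Interlacing says precisely that the sites without a red dot form non-intersecting paths, with steps from $(n,y)$ to $(n+1,y)$ or $(n+1,y-1)$. Along a path $n+y$ never decreases. The number of paths with $n+y\leq\beta_k$ drops by $r_k$ between the levels $0$ and $N$, which is the meaning of $r_k$ announced in Section 1.

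Take a white vertex for each site with $n<N$, except the $(0,y)$ with $y\in Y$. Take a black vertex for each site with $n>0$, except the $(N,t)$ with $t\in X$. Define a map from functions on black vertices to functions on white vertices by
$$({\sf K}F)(n,y)=F(n,y)-F(n+1,y)+F(n+1,y-1),$$
where $F=0$ at sites without a black vertex. The nonzero entries of ${\sf K}$ define a subgraph of the honeycomb lattice all of whose bounded faces are hexagons. Its perfect matchings are the path configurations, and a red dot is a site whose two vertices are matched to each other. Conjugation by $(-1)^{n+y}$ turns ${\sf K}$ into the adjacency matrix.

For such a graph, $|\det{\sf K}|$ is the number of matchings \cite{Kas}, and given edges $({\sf w}_i,{\sf b}_i)$ occur with probability $\prod_i{\sf K}({\sf w}_i,{\sf b}_i)\det({\sf K}^{-1}({\sf b}_i,{\sf w}_j))$ \cite{Ke}. So it suffices to show that the right side $F(n,y)$ of (\ref{KS}) is the column $(m,x)$ of ${\sf K}^{-1}$. Now $F(0,y)=0$ for $y\notin Y$ by (\ref{spline}), and $F(N,t)=0$ for $t\in X$ by (\ref{interp}). Finally $F(n,y)-\nabla F(n+1,y)=\delta_{nm}\delta_{yx}$.\qed

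\section{The $\BK$-kernel as a double integral}

Let $\MR$ be the $\BC[z]$-module of polynomial vectors for which all the numbers (\ref{E}) vanish. Since $D\neq0$, it contains no nonzero vector of degree $<N$, and there is a unique polynomial matrix of size $\ell+1$,
\begin{equation}\label{Phi}
\Phi(z)=z^N{\rm Id}+O(z^{N-1}),\qquad\mbox{with columns in }\MR.
\end{equation}
Dividing an element of $\MR$ by $\Phi$ leaves a remainder in $\MR$ of degree $<N$. Hence $\MR=\Phi\,\BC[z]^{\ell+1}$, and the elements of degree $\leq N$ are the $\Phi(z){\bf c}$ with ${\bf c}$ constant. As $\MR$ contains every multiple of $P_0\cdots P_\ell$, the matrix $P_0\cdots P_\ell\,\Phi^{-1}$ is polynomial. So $\Phi^{-1}$ has poles only at integers. Write ${\bf e}=(1,\dots,1)^\top$.

\begin{proposition}\label{P3}
The kernel is given by (\ref{K}) with
\begin{equation}\label{Psi0}
\Psi_k(z,v)=\frac{\bigl(\Phi(z)\Phi(v)^{-1}{\bf e}\bigr)_k}{z-v}.
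\end{equation}
\end{proposition}

\pf{Proof} Let $T(v)=(v-x+1)_{N-m-1}/(N-m-1)!$. For $z$ outside the $v$-circles, put
$${\bf p}(z)=\Phi(z)\oint_{\Ga([x,\infty))}\frac{dv}{2\pi\I}\,\frac{\Phi(v)^{-1}{\bf e}\,T(v)}{z-v}.$$
The integral is the sum of the principal parts of $\Phi^{-1}{\bf e}\,T$ at the integers $\geq x$. So ${\bf p}$ is rational and $O(z^{N-1})$ at infinity, and near each integer $t$,
$${\bf p}(z)=1_{t\geq x}\,T(z)\,{\bf e}+\Phi(z)\cdot(\mbox{holomorphic vector}).$$
Thus ${\bf p}$ is a polynomial vector of degree $<N$. It satisfies (\ref{interp}), because $1_{t\geq x}T(t)=H_{N-m}(t-x)$.

The residue of $j!/(z-y)_{j+1}$ at $z=y-i$ is $(-1)^i\binom ji$. Therefore
$$\nabla^{N-n}S(y)=\sum_{k=0}^\ell\oint_{\Ga(I_k)}\frac{dz}{2\pi\I}\,\frac{(N-n)!\,p_k(z)}{(z-y)_{N-n+1}},$$
and (\ref{KS}) becomes (\ref{K}).\qed

\section{Computing $D$ and $\Phi(z)\Phi(v)^{-1}$ as chain integrals}

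The construction of $\Phi$ and the arguments of this section use only three facts: $X_k$ and $W_{k+1}$ are disjoint finite sets of integers, (\ref{sizeZ}) holds with $r_k\geq0$, and $D\neq0$.

\begin{proposition}\label{P4}
We have $\Om\neq0$, and for non-integer $z\neq v$ outside the $u$-circles,
\begin{equation}\label{PhiOm}
\frac{\bigl(\Phi(z)\Phi(v)^{-1}\bigr)_{kj}}{z-v}=\frac{P_k(z)}{P_j(v)}\,\frac{\Om_{kj}(z,v)}{\Om}.
\end{equation}
\end{proposition}

The first assertion comes from the following lemma.

\begin{lemma}\label{L4}
$D=\pm\,\Om\prod_{k=0}^\ell\Dt(Z_k)$.
\end{lemma}

\pf{Proof} Regard the points of $W_1,\dots,W_\ell$ as independent variables close to their integer values, keeping the contours fixed. Both sides are continuous. So we may assume that these points are distinct from each other and from those of $X$.

In $\Om$, integrate first over $u^\ell$. The variables $u^{\ell-1}$ lie outside its circles, so we only meet the simple poles of $h_\ell$ on $W_\ell$. Because of the Vandermonde, $u^\ell$ becomes a subset $U_\ell\subset W_\ell$. The resulting poles of $1/\Pi(u^{\ell-1},U_\ell)$ are cancelled by the numerator $P_{\ell-1}$ of $h_{\ell-1}$. Continuing with $u^{\ell-1},\dots,u^1$, we get
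\begin{equation}\label{res}
\Om=\sum_{U_k\subset W_k,\ |U_k|=r_k}\ \prod_{k=1}^\ell\frac{\Dt(U_k)^2}{\Pi(U_k,U_{k+1})}\prod_{u\in U_k}\frac{P_k(u)}{P'_{k-1}(u)},\qquad U_0=U_{\ell+1}=\emptyset.
\end{equation}

Next, apply the Laplace expansion to $D$ along the blocks of columns belonging to $p_0,\dots,p_\ell$. A row indexed by $X_k$ must go to block $k$. Among the rows indexed by $W_k$, a subset $U_k$ goes to block $k$ and the rest to block $k-1$. By (\ref{sizeZ}), every block receives $N$ rows exactly when $|U_k|=r_k$ for all $k$. The minor in block $k$ is, up to sign,
$$\Dt\bigl(U_k\cup(Z_k\setminus U_{k+1})\bigr)=\pm\Dt(Z_k)\,\frac{\Dt(U_k)\Dt(U_{k+1})}{\Pi(U_k,U_{k+1})}\,\frac{\prod_{u\in U_k}P_k(u)}{\prod_{u\in U_{k+1}}P_k'(u)}.$$
So the terms of $D$ and of $\Om\prod_k\Dt(Z_k)$ agree up to sign. A permutation of the points of one $W_k$ permutes the terms of both sums in the same way, and multiplies them by its signature. These permutations act transitively on the choices of $(U_1,\dots,U_\ell)$. Hence the sign is the same for all terms.\qed

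\pf{Proof of Proposition \ref{P4}} Fix $j$ and $v$. Write $\omega_k(z)=\Om_{kj}(z,v)$, which is defined for $z\neq v$ outside the circles of $u^{k+1}$.

{\bf A recursion.} We claim that for $1\leq k\leq\ell$,
\begin{equation}\label{rec}
\omega_{k-1}(z)=\frac{\mbox{polynomial in }z}{z-v}+\oint_{\Ga(W_k)}\frac{du}{2\pi\I}\,\frac{h_k(u)\,\omega_k(u)}{z-u},
\end{equation}
with $u$ on the circles of $u^k$. Let $\nu$ be the index of $\omega_k$ in (\ref{Om}). The integral $\omega_{k-1}$ has the same variables and one more, $u$, in the list $u^k$. If $\nu_k=-1$, then $\omega_k=0$ and $A_{k-1}$ is a polynomial. If another $\nu_i$ is negative, both integrals vanish. So assume that all $\nu_i\geq0$.

Expand $(z-v)^{-\delta_{k-1,j}}A_{k-1}(z)$ in partial fractions in $z$. The polynomial part and the possible pole at $v$ give the first term of (\ref{rec}). The $\nu_k+1$ other poles contribute equally, by symmetry, which turns $1/(\nu_k+1)!$ into $1/\nu_k!$. Take the pole at $u$, and let $u^k$, $A_k$, $A_j$ now refer to the remaining variables. Relative to the measure in $\langle\cdot\rangle_\nu$, the coefficient of $h_k(u)/(z-u)$ is
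$$
\frac{\Pi(u,u^k)^2}{\Pi(u^{k-1},u)\,\Pi(u,u^{k+1})}\cdot
\frac{\Pi(u,u^{k-1})}{(u-v)^{\delta_{k-1,j}}\,\Pi(u,u^k)}\cdot
\frac{(v-u)^{\delta_{k-1,j}-\delta_{kj}}}{A_j(v)}
=\frac{(-1)^{\nu_{k-1}+\delta_{k-1,j}+\delta_{kj}}}{(u-v)^{\delta_{kj}}}\,\frac{A_k(u)}{A_j(v)}.
$$
The three factors on the left come from the measure, from the residue, and from $1/A_j(v)$. Since $\nu_{k-1}=r_{k-1}-1_{k-1>j}$, the sign is $(-1)^{r_{k-1}+1_{j\leq k}}=\epsilon_{kj}/\epsilon_{k-1,j}$. This proves (\ref{rec}).

{\bf An element of $\MR$.} Put $p_k(z)=(z-v)P_k(z)\,\omega_k(z)$. As $A_\ell$ is a polynomial, $p_\ell$ is a polynomial vanishing on $X_\ell$. Suppose that $p_k$ is a polynomial. Inside $\Ga(W_k)$, the function $h_k\omega_k=p_k/((z-v)P_{k-1})$ has at most simple poles, at the points of $W_k$. The integral in (\ref{rec}) is the sum of its principal parts there. So $(z-v)Q_{W_k}\omega_{k-1}$ is a polynomial, and $p_{k-1}$ is a polynomial vanishing on $X_{k-1}$. Moreover
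$$\omega_{k-1}-h_k\omega_k=\frac{p_{k-1}-p_k}{(z-v)P_{k-1}}$$
is regular on $W_k$, so $p_{k-1}=p_k$ there. By downward induction, ${\bf p}\in\MR$.

{\bf Identification.} At infinity, $\omega_k=O(z^{\nu_k-\nu_{k+1}-\delta_{kj}})=O(z^{r_k-r_{k+1}-1})$. By (\ref{sizeZ}) the vector ${\bf p}$ has degree $\leq N$, so ${\bf p}(z)=\Phi(z)\Phi(v)^{-1}{\bf p}(v)$. From (\ref{Om}) we read off $p_k(v)=\delta_{kj}P_j(v)\,\Om$. This is (\ref{PhiOm}).\qed

\pf{Proof of Theorem \ref{T1}} Formula (\ref{count}) follows from Proposition \ref{P2} and Lemma \ref{L4}. Inserting (\ref{PhiOm}) in (\ref{Psi0}) gives (\ref{Psi1}). The count of integrations follows from $\nu_i\leq r_i+1$.\qed

\section{The $\BK$-kernel of the two-cut model as a $(\rho+4)$-fold integral}

Here $X_0=\LR$, $W_1=\GR\cup\CR$ and $X_1=\CR\cup\RR$. Both components of an element of $\MR$ vanish on $\CR$. So $\Phi=Q_\CR\widetilde\Phi$, where $\widetilde\Phi$ is the matrix (\ref{Phi}) for the data
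$$(X_0,W_1,X_1;N)=(\LR,\GR,\RR;M).$$
Its columns are a basis of the two-dimensional space ${\cal V}$ of pairs $(p_0,p_1)$ of degree $\leq M$ with $p_0=0$ on $\LR$, $p_0=p_1$ on $\GR$, and $p_1=0$ on $\RR$. The polynomial $\det\widetilde\Phi$ is monic of degree $2M$, and it vanishes on these three disjoint sets, which have $2M$ points in all. Hence
\begin{equation}\label{detPhi}
\det\widetilde\Phi=Q_\LR Q_\GR Q_\RR.
\end{equation}

\begin{lemma}\label{L5}
The formula
\begin{equation}\label{Euler}
p_k(z)=\oint_{\gamma_k}\frac{dw}{2\pi\I}\,(z-w+1)_M\,\frac{\phi(w)}{\Lambda(w)},\qquad k=0,1,
\end{equation}
defines an isomorphism onto ${\cal V}$ from the space of polynomials $\phi$ of degree $\leq\rho+1$ with
\begin{equation}\label{orth}
\lambda_j(\phi):=\oint_{\Ga(J_2)}\frac{du}{2\pi\I}\,u^j\phi(u)\frac{Q_{J_0}(u)}{\Lambda(u)}=0,\qquad0\leq j<\rho.
\end{equation}
\end{lemma}

\pf{Proof} In the notation of Lemma \ref{L2}, the intervals (\ref{J}) are $J_0=\GR_\rho^*$, $J_1=\LR^*$, $J_2=\GR_\sg^*$ and $J_3=\RR^*$. The last three are disjoint, because $\max J_1<-d$ and $m_2>\rho$. So $\Lambda$ has simple roots, and its degree is $M+\rho+3$. For $\deg\phi<\deg\Lambda$ and $i=1,2,3$, put
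$$f_i(z)=\oint_{\Ga(J_i)}\frac{dw}{2\pi\I}\,(z-w+1)_M\,\frac{\phi(w)}{\Lambda(w)}.$$
The residues of $\phi/\Lambda$ are arbitrary and determine $\phi$. By Lemma \ref{L2}(i), the map $\phi\mapsto(f_1,f_2,f_3)$ is therefore a bijection onto the triples of degree $\leq M$ vanishing on $\LR$, $\GR_\sg$ and $\RR$ respectively. The elements of ${\cal V}$ correspond, through $(p_0,p_1)=(f_1,f_1+f_2)$, to the triples with $f_1+f_2+f_3=0$ and $f_2=0$ on $\GR_\rho$.

As $z$ varies, the $(z-w+1)_M$ span all polynomials in $w$ of degree $\leq M$. So the first condition says that $\phi/\Lambda=O(w^{-M-2})$, that is, $\deg\phi\leq\rho+1$. By Lemma \ref{L2}(ii), for $z\in\GR_\rho$ they span the same space as the $w^jQ_{J_0}(w)$, $j<\rho$. So the second condition is (\ref{orth}).\qed

\pf{Proof of Theorem \ref{T2}} Let $\phi_0,\phi_1$ correspond to the two columns of $\widetilde\Phi$. Since $\dim{\cal V}=2$, the $\rho$ functionals $\lambda_j$ are independent on the polynomials of degree $\leq\rho+1$. Add to them the evaluations at $w$ and $w'$, and compute the determinant of these $\rho+2$ functionals in two bases.

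In a basis that starts with $\phi_0,\phi_1$, it is a nonzero constant times $\phi_0(w)\phi_1(w')-\phi_1(w)\phi_0(w')$. In the monomial basis it is
$$\pm\Bigl(\prod_{a=1}^\rho\oint_{\Ga(J_2)}\frac{du_a}{2\pi\I}\,\frac{u_a^{a-1}Q_{J_0}(u_a)}{\Lambda(u_a)}\Bigr)\Dt(w,w',u_1,\dots,u_\rho)=\pm\frac{B(w,w')}{\rho!},$$
by symmetrization in the $u_a$. Hence $\phi_0(w)\phi_1(w')-\phi_1(w)\phi_0(w')=\theta B(w,w')$ for a constant $\theta$. Using (\ref{Euler}) and $\gamma_1-\gamma_0=\Ga(J_2)$, we find
$$\begin{aligned}
\det\widetilde\Phi(v)\,\bigl(\widetilde\Phi(z)\widetilde\Phi(v)^{-1}{\bf e}\bigr)_k
&=\widetilde\Phi_{k0}(z)\,(\widetilde\Phi_{11}-\widetilde\Phi_{01})(v)-\widetilde\Phi_{k1}(z)\,(\widetilde\Phi_{10}-\widetilde\Phi_{00})(v)\\
&=\theta\;\Xi_k\bigl[(z-w+1)_M(v-w'+1)_M\bigr].
\end{aligned}$$
For $k=0$, the coefficient of $z^Mv^M$ gives $1=\theta\,\Xi_0[1]$. Now (\ref{Psi0}) and (\ref{detPhi}) yield (\ref{Psi2}).

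{\bf The other three formulas.} The reflection $(n,y)\mapsto(n,-d-1-n-y)$ preserves interlacing and exchanges $(m_1,r,\rho)$ with $(m_2,s,\sg)$. Applying (\ref{Psi2}) to the reflected polygon gives a kernel with $\sg+4$ integrations.

Conjugate $\widetilde\Phi$ by the constant map $(p_0,p_1)\mapsto(p_1,p_0)$, or by $(p_0,p_1)\mapsto(p_0,p_0-p_1)$. The result is the matrix (\ref{Phi}) for the data $(\RR,\GR,\LR;M)$, or for $(\LR,\RR,\GR;M)$. These problems again have no nonzero solution of degree $<M$. Their crossing number $|X_0|+|W_1|-M$ is $s$ in the first case and $d$ in the second. Propositions \ref{P3} and \ref{P4} then give the kernel with $s+3$ and with $d+3$ integrations. Theorem \ref{T1} gives it with $r+3$.\qed

\section{Zeros of a Hankel determinant and the lower bound}

In this section $t=m_2$ and $c=d+s$, so that $\RR=\{t-1,\dots,t-c\}$ and $Q_\RR(u)=(u-t+1)_c$. We allow $t$ to be complex. We assume $r,s,\rho,\sg\geq1$, since otherwise $\delta<0$ and only the rationality of $\pp$ is at stake; that follows from (\ref{corner}) below in all cases. Set $g_t=Q_\RR/Q_\GR$ and
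\begin{equation}\label{tau}
\tau(t)=\det\Bigl(\oint_{\Ga(\GR)}\frac{du}{2\pi\I}\,u^{i+j}g_t(u)\Bigr)_{0\leq i,j<r}
=\sum_{U\subset\GR,\ |U|=r}\Dt(U)^2\prod_{u\in U}\frac{Q_\RR(u)}{Q'_\GR(u)}.
\end{equation}

\begin{proposition}\label{P6}
The polynomial $\tau(t)$ has at least $d\cdot\min(r,s,\rho,\sg)$ zeros, counted with multiplicity, at which $\tau(t-1)\neq0$.
\end{proposition}

Let $\chi(t)=|\RR\cap\GR|$. Then $g_t$ has $r+s-\chi(t)$ poles. We need two lemmas.

\begin{lemma}\label{L6a}
The zeros of $\tau$ with $\chi(t)<s$ have total multiplicity $d\cdot\min(r,s,\rho,\sg)$.
\end{lemma}

\pf{Proof} First, $\deg\tau=rd$. Indeed, substitute $u=t\xi$ with $|\xi|=1$ and let $t\to\infty$. Then $t^{r-d}g_t(t\xi)\to(\xi-1)^c\xi^{-r-s}$, so
$$t^{-rd}\,\tau(t)\to\pm\det\Bigl(\binom{c}{s+i-j}\Bigr)_{0\leq i,j<r}.$$
By the dual Jacobi--Trudi identity \cite[I.3]{Ma}, this determinant counts the tableaux with $s$ rows of length $r$ and entries $\leq c$. It is positive because $c\geq s$.

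Next, we show that $\tau$ vanishes to order exactly $\chi(t)-s$ at a point with $\chi(t)\geq s$. The term $U$ in (\ref{tau}) vanishes to order $|U\cap\RR|\geq\chi(t)-s$, with equality exactly when $U\supset\GR\setminus\RR$. If $\chi(t)=s$, there is a single such term.

If $\chi(t)>s$, then $\RR$ meets only one of $\GR_\rho$ and $\GR_\sg$. Otherwise it would contain $\CR$, and $\chi(t)\leq c-d'\leq s$. So $\RR\cap\GR$ is an interval, along which both $Q'_\RR$ and $Q'_\GR$ alternate in sign. Their quotient has constant sign there. The leading coefficients of the terms of lowest order therefore have the same sign, and do not cancel.

Finally, $(\chi(t)-s)_+$ is the number of intervals of $s+1$ points in $\RR\cap\GR$. The set $\GR$ contains $(\rho-s)_++(\sg-s)_+$ such intervals, and each lies in $\RR$ for $c-s=d$ values of $t$. The remaining zeros have total multiplicity
$$d\bigl(r-(\rho-s)_+-(\sg-s)_+\bigr)=d\cdot\min(r,s,\rho,\sg),$$
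because $r+s=\rho+\sg$.\qed

\begin{lemma}\label{L6b}
Suppose $\tau(t)=0$ and $\chi(t)\leq s$. Then there are polynomials $p,q$ with $\deg q<r$ such that
$$f:=q\,g_t-p=O(u^{-r-1})\mbox{ as }u\to\infty,\qquad q(t)\neq0,\qquad p(t-1)\neq0.$$
\end{lemma}

\pf{Proof} A null vector of the Hankel matrix gives $q\neq0$ of degree $<r$ with $\oint u^iqg_t\,du=0$ for $i<r$. Let $p$ be the polynomial part of $qg_t$. Then $f=O(u^{-r-1})$. Also $f\neq0$, since $g_t$ has at least $r$ poles. Write $\deg$ for the order of growth at infinity. As $\deg g_t=d-r>-r-1$, we have $p\neq0$ and $\deg p=\deg q+\deg g_t$.

For an interval $E=[a,b]$ one has $Q_E(u+1)/Q_E(u)=(u+1-a)/(u-b)$. Applying this to $\RR,\GR_\rho,\GR_\sg$ gives $g_t(u+1)/g_t(u)=\alpha(u)/\beta(u)$, with cubic polynomials $\alpha,\beta$ and $\beta(t-1)=0$. Consider the polynomial
$$\alpha(u)q(u+1)p(u)-\beta(u)q(u)p(u+1)=\frac{\beta(u)\,p(u)\,p(u+1)}{g_t(u)}\Bigl(\frac fp(u+1)-\frac fp(u)\Bigr).$$
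The rational function $f/p$ is nonzero and tends to $0$, so its difference is nonzero, of degree $\deg f-\deg p-1$. The right side thus has degree $2+\deg q+\deg f\leq0$. Hence the polynomial is a nonzero constant. At $u=t-1$ it equals $\alpha(t-1)q(t)p(t-1)$.\qed

\pf{Proof of Proposition \ref{P6}} Let $t$ be one of the zeros counted in Lemma \ref{L6a}. Then $\chi(t-1)\leq\chi(t)+1\leq s$. Suppose $\tau(t-1)=0$, and apply Lemma \ref{L6b} at $t$ and at $t-1$ to get $p,q,f$ and $\tilde p,\tilde q,\tilde f$. Since $(u-t+1)g_{t-1}=(u-t+c+1)g_t$, we have
$$(u-t+1)\,q\tilde p-(u-t+c+1)\,\tilde qp=(u-t+c+1)\,\tilde qf-(u-t+1)\,q\tilde f=O(u^{-1}).$$
The left side is a polynomial, so it is zero. At $u=t-1$ this gives $c\,\tilde q(t-1)\,p(t-1)=0$, which contradicts Lemma \ref{L6b}.\qed

\pf{Proof of Theorem \ref{T3}} Write $\NR(t)$ and $\Om(t)$ to show the dependence on $t$. Interlacing forces $x_i^{(n)}=t-i$ for $i\leq n-N+c$. These entries constrain the others only through the inequalities
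$$x_i^{(N-c+i-1)}\leq t-i,\qquad1\leq i\leq c.$$
The left sides decrease strictly with $i$, so all of them follow from $x_1^{(N-c)}\leq t-1$. Hence the arrays without a dot at $(N-c,t-1)$ correspond to the arrays with $t$ replaced by $t-1$. By (\ref{count}), for large $t$,
\begin{equation}\label{corner}
1-\pp=\frac{\NR(t-1)}{\NR(t)}=\frac{\Om(t-1)}{\Om(t)}\prod_{x\in\CR}\frac{t-c-1-x}{t-1-x}.
\end{equation}
Here $h_1=g_t/Q_\LR$, so $\Om$ is a polynomial in $t$ whose coefficients are rational in $m_1$.

As $m_1\to\infty$, we have $m_1^{d+r}/Q_\LR(u)\to1$ on the contours. So $m_1^{r(d+r)}\Om(t)\to\tau(t)$ locally uniformly. By Proposition \ref{P6} and Hurwitz's theorem, for large $m_1$ the quotient $\Om(t-1)/\Om(t)$ has at least $d\cdot\min(r,s,\rho,\sg)$ poles. The product over $\CR$ cancels at most $d'$ of them.\qed

\pf{Proof of Corollary \ref{C4}} {\bf (i)} If $\kappa$ is unbounded, then $d,r,s,\rho,\sg$ all have positive slope, and $\delta$ grows like $L^2$.

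Identify two functions of $(m_1,m_2)$ if they agree for all large $m_1$ and all $m_2$ large in terms of $m_1$. A nonzero polynomial does not vanish in such a range. So the classes form a vector space over the field ${\mathbb F}=\BC(m_1,m_2)$, and $\pp=\pp_L$ belongs to ${\mathbb F}$ by (\ref{corner}).

Suppose $\pp_L=F_L/G_L$ with $F,G$ P-recursive. Beyond some $L_0$, the leading coefficients of the two recurrences are nonzero elements of ${\mathbb F}$. So all $F_L,G_L$ with $L\geq L_0$ lie in one finite-dimensional space over ${\mathbb F}$. Fix a basis of it. One step of a recurrence multiplies a common denominator of the coordinates by the leading coefficient, and raises the degrees of the numerators by a bounded amount. The coordinates of $F_L$ and $G_L$ therefore have degree $O(L)$.

Taking a nonzero coordinate of $G_L$ in the identity $F_L=\pp_LG_L$, we see that $\pp_L$ has degree $O(L)$. For large $m_1$ it then has $O(L)$ poles in $m_2$, which contradicts Theorem \ref{T3}.

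{\bf (ii)} Let $E$ be the set containing the zeros. A Pochhammer symbol has simple zeros, so multiplying both sums by $Q_E(m_2)^k$ turns them into polynomials of degree at most $2k|E|$. Hence $\delta\leq2kCN$. The last assertion follows from $\delta\geq d\kappa-N$.\qed

\end{document}
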